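\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Jacobi operators with mixed spectral data]{An elementary proof of uniqueness for Jacobi operators with mixed spectral data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hatino\u{g}lu proved that a Jacobi operator with discrete spectrum is determined by two boundary parameters, the first spectrum, part of the second spectrum, and the norming constants at the remaining indices. We give a short, self-contained proof. It uses only Parseval's identity and the partial fraction decomposition of a finite product. The method also shows that the second boundary parameter may vary from eigenvalue to eigenvalue, and that it need not be known when it is fixed.
\end{abstract}

\maketitle

\section{The theorem}

Consider a semi-infinite Jacobi matrix with diagonal entries $a_i\in\mathbb R$ and off-diagonal entries $b_i>0$, $i\ge1$. It defines a symmetric operator on the finitely supported sequences in $\ell^2(\mathbb N)$. A \emph{Jacobi operator} is any self-adjoint extension $J$ of such an operator. In the limit point case the extension is unique. In the limit circle case the extensions are labelled bijectively by a boundary condition $g$ at infinity. Thus $J$, with its domain, determines the matrix and, in the limit circle case, $g$.

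Let $(e_i)$ be the standard basis. Pairing an equation $Ju=\lambda u$ with $e_i$ gives
\[
 b_{i-1}u(i-1)+a_iu(i)+b_iu(i+1)=\lambda u(i),
\]
where the first term is absent for $i=1$. Hence $u(i)=u(1)p_i(\lambda)$, where $p_i$ is a real polynomial of degree $i-1$ with positive leading coefficient, depending only on the matrix. So eigenvalues are simple, and we normalize all eigenvectors by $u(1)=1$. The \emph{norming constant} of $\lambda$ is $\|u\|^{-2}$.

Put $P=\langle\,\cdot\,,e_1\rangle e_1$ and $J_h=J-hP$ for $h\in\mathbb R$. This is again a Jacobi operator. Suppose that $J$ has discrete spectrum and $h_1\ne h_2$. As in \cite{H1}, the interlacing spectra
\[
 \sigma(J_{h_1})=\{\lambda_n\}_{n\in M},\qquad \sigma(J_{h_2})=\{\nu_n\}_{n\in M}
\]
are indexed by an interval $M$ of integers, so that
\begin{equation}\label{order}
 \lambda_n<\nu_n<\lambda_{n+1}\ \text{ for all }n,
 \qquad\text{or}\qquad
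 \lambda_{n-1}<\nu_n<\lambda_n\ \text{ for all }n.
\end{equation}
Inequalities involving an index outside $M$ are omitted. Let $\gamma_n$ be the norming constant of $\lambda_n$ for $J_{h_1}$.

\begin{theorem}[Hatino\u{g}lu {\cite[Theorem 3.3]{H1}}]\label{main}
For every $A\subset M$, the data
\[
 \{\lambda_n\}_{n\in M},\qquad \{\nu_n\}_{n\in M\setminus A},\qquad
 \{\gamma_n\}_{n\in A},\qquad h_1,\quad h_2
\]
determine $J$ uniquely, including the boundary condition at infinity in the limit circle case.
\end{theorem}

\subsection*{Previous work}
The case $A=M$ is the classical fact that the spectral measure determines the operator \cite{Ak,Te}. The case $A=\emptyset$ is covered by the two-spectra theorem of Silva and Weder \cite[Theorem 3.3]{SW}.

The only earlier proof of Theorem~\ref{main} that I know is the one in \cite{H1}. It writes a quotient of Weyl functions as an infinite product, splits off the factor indexed by $A$, and recovers that factor from its residues. It relies on:
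\begin{itemize}
\item the product representation of meromorphic Herglotz functions \cite[Chapter VII]{Le};
\item the trace formula $\sum(\nu_n-\lambda_n)=h_1-h_2$ from \cite{SW};
\item the asymptotics of the Weyl function and of the infinite products;
\item Chebotarev's expansion theorem \cite[Chapter VII]{Le};
\item the two-spectra theorem.
\end{itemize}
The later results on meromorphic inner functions in \cite[Theorems 2.4 and 2.5]{H3} use the same factorization. An analogue for Schr\"odinger operators is in \cite{H2}.

\subsection*{What is new}
The proof in Section~\ref{proof} uses none of these five tools, and no complex analysis. We solve for the missing norming constants instead of the missing eigenvalues. This problem is linear, and one rational test function shows that its solution is unique (Lemma~\ref{key}). The same argument covers both signs of $h_1-h_2$, one-sided and two-sided spectra, and the limit point and limit circle cases.

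Section~\ref{more}, which is not needed for Theorem~\ref{main}, uses the method to strengthen the theorem in two ways.

\section{The proof}\label{proof}

Let $X\subset\mathbb R$ have finitely many points in each bounded interval. A \emph{gap} of $X$ is an open interval between two consecutive points of $X$.

\begin{lemma}\label{key}
Let $c\in\ell^1(X)$ satisfy $\sum_{x\in X}c(x)=0$. Suppose that every gap of $X$ contains a point $\xi$ with
\[
 \sum_{x\in X}\frac{c(x)}{\xi-x}=0 .
\]
Then $c=0$.
\end{lemma}

\begin{proof}
By translation, it suffices to assume $0\in X$ and prove $c(0)=0$. For $y\in X\setminus\{0\}$, let $\xi_y$ be the given point in the gap adjacent to $y$ on the side facing $0$. The points $\xi_y$ are distinct, and $\xi_y$ lies strictly between $0$ and $y$. For $r>0$ form the finite product
\[
 f_r(x)=\prod_{y\in X,\ 0<|y|\le r}\frac{1-x/y}{1-x/\xi_y}.
\]
This rational function has simple poles and is bounded at infinity, so it is a linear combination of $1$ and the functions $1/(\xi_y-x)$. The hypotheses therefore give
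\[
 \sum_{x\in X}c(x)f_r(x)=0 .
\]
Now $f_r(0)=1$, and $f_r$ vanishes at the other points of $X\cap[-r,r]$. If $|x|>r$, then every factor of $f_r(x)$ lies in $(0,1)$, because either $1<x/y<x/\xi_y$ or $x/\xi_y<x/y<0$. Hence
\[
 |c(0)|\le\sum_{x\in X,\ |x|>r}|c(x)|,
\]
and the right side tends to $0$ as $r\to\infty$.
\end{proof}

For finite $X$ the lemma amounts to the classical invertibility of a Cauchy matrix, and $f_r$ is a rational Lagrange interpolant. What handles infinite $X$ is the pairing of each zero of $f_r$ with the neighbouring pole nearer to the origin.

We also need three classical facts (see \cite{Ak,SW,Te}), whose proofs we include.

\begin{lemma}\label{facts}
Let $T$ be a Jacobi operator with discrete spectrum $\{\lambda_n\}$ and norming constants $\gamma_n$.
\begin{enumerate}
\item[(a)] $\sum_n\gamma_n=1$.
\item[(b)] If $t\in\mathbb R\setminus\{0\}$ and $\nu$ is an eigenvalue of $T+tP$, then $\nu\notin\sigma(T)$ and
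\[
 \sum_n\frac{\gamma_n}{\nu-\lambda_n}=\frac1t .
\]
\item[(c)] The pairs $(\lambda_n,\gamma_n)$ determine $T$, including its domain.
\end{enumerate}
\end{lemma}

\begin{proof}
The eigenvectors $u_n$ of $T$ form an orthogonal basis, and Parseval's identity reads
\[
 \langle v,w\rangle=\sum_n\gamma_n\langle v,u_n\rangle\langle u_n,w\rangle .
\]

(a) Take $v=w=e_1$.

(b) Let $v$ be the eigenvector for $\nu$. Since $v(1)=1$, we have $Tv+te_1=\nu v$. Pairing with $u_n$ gives $(\nu-\lambda_n)\langle v,u_n\rangle=t$, so $\nu\ne\lambda_n$. Now take $w=e_1$.

(c) Taking $v=e_i$ and $w=e_j$ gives $\sum_n\gamma_np_i(\lambda_n)p_j(\lambda_n)=\delta_{ij}$. So $p_1,p_2,\dots$ is the Gram--Schmidt orthonormalization of $1,x,x^2,\dots$ with respect to the measure $\sum_n\gamma_n\delta_{\lambda_n}$. The pairs thus determine each vector $u_n=(p_i(\lambda_n))_{i\ge1}$. A self-adjoint operator is determined by an orthogonal basis of eigenvectors and their eigenvalues.
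\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $J$ and $\tilde J$ have the same data. Put
\[
 B=M\setminus A,\qquad X=\{\lambda_n:n\in B\},\qquad c(\lambda_n)=\gamma_n-\tilde\gamma_n .
\]
Then $c(\lambda_n)=0$ for $n\in A$. Apply Lemma~\ref{facts}(a),(b) to $J_{h_1}$ and $\tilde J_{h_1}$ with $t=h_1-h_2$, and subtract. We obtain $c\in\ell^1(X)$ and
\[
 \sum_{x\in X}c(x)=0,\qquad\quad \sum_{x\in X}\frac{c(x)}{\nu_j-x}=0\quad(j\in B).
\]
Each gap of $X$ has the form $(\lambda_j,\lambda_k)$ with $j,k\in B$, and by \eqref{order} it contains $\nu_j$ or $\nu_k$. Lemma~\ref{key} gives $c=0$. By Lemma~\ref{facts}(c), $J_{h_1}=\tilde J_{h_1}$. Adding $h_1P$ gives $J=\tilde J$.
\end{proof}

\section{Two strengthenings}\label{more}

First, the additional eigenvalues need not belong to a single spectrum. They only have to separate the eigenvalues whose norming constants are missing.

\begin{theorem}\label{vary}
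Let $T$ and $\tilde T$ be Jacobi operators with the same discrete spectrum, and with the same norming constants outside a set $X\subset\sigma(T)$. Suppose that each gap of $X$ contains a common eigenvalue of $T+tP$ and $\tilde T+tP$ for some real $t\ne0$, which may depend on the gap. Then $T=\tilde T$.
\end{theorem}

\begin{proof}
By Lemma~\ref{facts}(a),(b), the difference of the norming constants satisfies the hypotheses of Lemma~\ref{key}. So it vanishes, and Lemma~\ref{facts}(c) applies.
\end{proof}

Second, one boundary parameter can be dropped from Theorem~\ref{main}. Here we use the enumeration in \eqref{order} for which $\nu_n-\lambda_n$ has the sign of $h_1-h_2$. This is the enumeration that the trace formula in \cite{H1} presupposes.

\begin{theorem}\label{drop}
With this enumeration, if $A\ne M$, then $\{\lambda_n\}_{n\in M}$, $\{\nu_n\}_{n\in M\setminus A}$ and $\{\gamma_n\}_{n\in A}$ determine $J_{h_1}$ and $t=h_1-h_2$. Together with either one of $h_1,h_2$, they therefore determine $J$ and the other parameter.
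\end{theorem}

This contains \cite[Theorem 3.5]{H1}, where an extra eigenvalue $\nu_m$ with $m\in A$ is given: replace $A$ by $A\setminus\{m\}$. It also contains \cite[Theorem 3.6]{H1}, and shows that the extra norming constant assumed there is unnecessary.

\begin{proof}
Take two solutions with parameter differences $t$ and $\tilde t$, and define $B$, $X$ and $c$ as in the proof of Theorem~\ref{main}. By Theorem~\ref{vary} it suffices to prove $t=\tilde t$.

Since $B\neq\emptyset$, the data determine the sign of $t$. We will use only \eqref{order} and the identities in Lemma~\ref{facts}(a),(b). These persist if we negate $\lambda_n,\nu_n,t,\tilde t$ and reverse the indices. So we may assume $t,\tilde t>0$ and $\lambda_n<\nu_n<\lambda_{n+1}$. Suppose $t\ne\tilde t$. By symmetry we may assume $\kappa:=1/\tilde t-1/t>0$.

For a finite set $S\subset B$ and real numbers $y_j$, write
\[
 R(x)=\prod_{j\in S}\frac{x-y_j}{x-\nu_j}=1+\sum_{j\in S}\frac{\rho_j}{x-\nu_j},
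 \qquad s=\sum_{j\in S}(\nu_j-y_j).
\]
Comparing the coefficients of $1/x$ at infinity gives $\sum_j\rho_j=s$. Lemma~\ref{facts}(a),(b) then yields
\begin{equation}\label{mass}
 \sum_{n\in M}\gamma_nR(\lambda_n)=1-\frac st,
 \qquad\quad \sum_{x\in X}c(x)R(x)=\kappa s .
\end{equation}
For the choice $y_j=\lambda_j$ we have $R(\lambda_n)\ge0$ for all $n$, so the first identity gives
\begin{equation}\label{bound}
 \sum_{j\in S}(\nu_j-\lambda_j)\le t .
\end{equation}

\emph{Case 1: $B$ is bounded above.} Take $S=B\cap[-N,\infty)$ and $y_j=\lambda_j$. Then $R(\lambda_n)=0$ for $n\in S$, and $0<R(\lambda_n)\le1$ for $n\in B\setminus S$. By \eqref{mass},
\[
 \kappa\sum_{j\in S}(\nu_j-\lambda_j)\le\sum_{n\in B,\ n<-N}|c(\lambda_n)| .
\]
As $N\to\infty$ the right side tends to $0$, while the left side is nondecreasing and eventually positive. This is a contradiction.

\emph{Case 2: $B$ is unbounded above.} Fix $k\in B$ and translate so that $\lambda_k=0$. Form $f_r$ as in Lemma~\ref{key}, using the point $\nu_j$ in the gap with left endpoint $\lambda_j$. Let $\lambda_p$ and $\lambda_q$ be the least and greatest points of $X\cap[-r,r]$. Then $f_r$ is a positive multiple of a function $R$ as above, with $S=B\cap[p,q)$ and with zeros at the nonzero points of $X\cap[-r,r]$. By \eqref{bound},
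\[
 s=\sum_{j\in S}(\nu_j-\lambda_j)-\lambda_q\le t-\lambda_q,
\]
which is negative for large $r$. The properties of $f_r$ and \eqref{mass} now give
\[
 c(\lambda_k)=\lim_{r\to\infty}\sum_{x\in X}c(x)f_r(x)\le0 .
\]
This holds for every $k\in B$, and $\sum_{x\in X}c(x)=0$, so $c=0$. Lemma~\ref{facts}(b), applied at any $\nu_j$ with $j\in B$, then gives $t=\tilde t$, again a contradiction.
\end{proof}

\end{document}
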